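\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}
\begin{center}
{\large\bf A SHORT PROOF OF THE CENTERED RENEWAL THEOREM\\[0.15cm]
OF GUIBOURG AND HERV\'E IN DIMENSION $d\geq3$.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\noindent{\bf Abstract.} {\small\it Guibourg and Herv\'e extended Spitzer's renewal theorem in dimension $d\geq3$ to centered sequences whose characteristic functions admit an expansion of spectral type. We prove their theorem, under the same assumptions, in about one page. The principal term is a Gamma integral, and the remainder is controlled by one division in the algebra of $\cC^{d-2}$ functions on a fixed annulus. As a complement, we recover their application to $v$-geometrically ergodic Markov chains with a geometric series in place of the Keller--Liverani perturbation theorem.}

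\section{Introduction}

Consider random variables $(X_n,S_n)$, $n\geq1$, with values in $E\times\R^d$, where $E$ is a measurable space and $d\geq3$, together with a measurable function $f:E\to[0,+\infty)$. The space $\R^d$ carries its euclidean structure $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and its Lebesgue measure $\cL_d$. To a positive definite matrix $\Sigma$ we attach the quadratic form and the Newtonian kernel
$$q(t)=\frac12\langle\Sigma t,t\rangle,\qquad
G(a)=\frac{C_d}{\langle\Sigma^{-1}a,a\rangle^{\frac{d-2}{2}}},\qquad\mbox{where }\ 
C_d=\frac{\Gamma(\frac{d-2}{2})}{2\,\pi^{d/2}\,(\det\Sigma)^{1/2}}.$$
A centered renewal theorem asserts that $\sum_{n\geq1}\E[f(X_n)\,g(S_n-a)]$ behaves at infinity like a multiple of $\cL_d(g)\,G(a)$. For independent increments such results go back to Spitzer \cite{spitzer}; see also \cite{uchi98}. Markov random walks were treated by Babillot \cite{bab} and, on $\Z^d$, by Uchiyama \cite{uchi07}. The main theorem of Guibourg and Herv\'e \cite[Th.~1]{gh} derives this behavior from a hypothesis bearing only on the functions
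$$E_n(t)=\E\big[f(X_n)\,e^{i\langle t,S_n\rangle}\big].$$

Section~\ref{general} contains a complete proof of that theorem. The question is to find the Fourier transform, at infinity, of a function which is singular like $1/q$ at the origin. In \cite{gh}, following \cite{bab}, it is cut into five integrals, which are estimated in three lemmas and a four-part appendix. The simplest related argument that we know is the Gaussian deconvolution of Liu and Slade \cite{ls}, carried over to $\R^d$ by Liu \cite{liu} for even kernels. It takes the Green function asymptotics of a reference random walk as an input, expands the weak derivatives of the remainder by the product and quotient rules, and bounds the resulting factors in various $L^p$ spaces.

We keep the plan common to these works: subtract a principal term, then apply the Riemann--Lebesgue lemma to $d-2$ derivatives of what is left. Three observations remove the technical part.
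\begin{itemize}
\item[-] The function to subtract is $e^{-q}/q$, whose Fourier transform is exactly $G$ times an incomplete Gamma integral. No cut-off, approximate identity or reference walk is needed.
\item[-] Once rescaled to a fixed annulus, the remainder is a difference of two quotients with close numerators and close invertible denominators. No derivative of a quotient has to be expanded, and all dimensions are treated together.
\item[-] Almost every line parallel to an axis misses the origin. The integrations by parts are thus those of one-variable calculus, with no boundary terms and no weak derivatives.
\end{itemize}
Each device is classical on its own. Writing $1/q$ as an integral of Gaussians is standard and occurs in \cite[App.~A.2]{gh}. Rescaling annuli underlies the dyadic method of the non-centered case \cite{bab,ballu}. Restriction to lines is familiar from Sobolev space theory.

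Section~\ref{markov} is a complement and is not used for the main theorem. It gives a self-contained proof of the application put forward in the introduction of \cite{gh}, which concerns $v$-geometrically ergodic chains. The original proof constructs a perturbed eigenvalue by the Keller--Liverani theorem \cite{keli} and studies it by the methods of \cite{fl}. Ours needs no such eigenvalue.

We use the following notation. We put $k=d-2$, $m_d=\max\{d-2,2\}$ and $\hat h(a)=\int h(t)\,e^{-i\langle t,a\rangle}dt$. For an open set $O\subset\R^d$ and a real $m>0$, $\cC_b^m(O)$ is the Banach space of complex functions on $O$ with bounded continuous derivatives up to order $\lfloor m\rfloor$, those of order $\lfloor m\rfloor$ being uniformly H\"older with exponent $m-\lfloor m\rfloor$. A function $g:\R^d\to\C$ belongs to $\cH_k$ when it is continuous and integrable and $\hat g$ is of class $\cC^k$ with compact support.

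\section{The general statement}\label{general}

The hypothesis, theorem and corollary below are those of \cite[Sect.~2]{gh}.

\medskip
\noindent{\bf Hypothesis $\cR(m)$.} {\it Each $f(X_n)$ is integrable, and:

\noindent(i) On some open ball $B$ centered at $0$ one has $E_n=\lambda^nL+R_n$ for every $n\geq1$, where $\lambda,L\in\cC_b^m(B)$, $\lambda(0)=1$, and $\sum_{n\geq1}R_n$ converges uniformly to an element of $\cC_b^m(B)$.

\noindent(ii) On every annulus $K_{r,r'}=\{r<\|t\|<r'\}$ with $0<r<r'$, the series $\sum_{n\geq1}E_n$ converges uniformly to an element of $\cC_b^m(K_{r,r'})$.}

\begin{theo}\label{main}
Let $d\geq3$ and $\varepsilon>0$. Suppose that $\cR(m)$ is satisfied for $m=\max\{d-2,2+\varepsilon\}$, with $\nabla\lambda(0)=0$ and $\Sigma:=-\mathrm{Hess}\,\lambda(0)$ positive definite. Then, for every $g\in\cH_{d-2}$,
\begin{equation}\label{ren}
\sum_{n\geq1}\E\big[f(X_n)\,g(S_n-a)\big]=\big(L(0)\,\cL_d(g)+o(1)\big)\,G(a)\qquad\mbox{as }\|a\|\to+\infty.
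\end{equation}
\end{theo}

\begin{cor}\label{cc}
Under the same hypotheses, \eqref{ren} holds for every bounded Borel function $g$ with compact support which is continuous $\cL_d$-almost everywhere.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\varepsilon<1$. Since $\lambda(t)=1-q(t)+o(\|t\|^2)$, we can shrink $B$ so that $|\lambda|\leq1-q/2$ on $B$. Then $\sum_{n\geq1}|\lambda|^n\leq2/q$ on $B\setminus\{0\}$. By (i) and (ii), the partial sums of $\sum_nE_n(t)$ are therefore bounded on the support of $\hat g$ by a constant times $\|t\|^{-2}$, which is locally integrable because $d\geq3$. Fourier inversion and dominated convergence give
\begin{equation}\label{inv}
\sum_{n\geq1}\E\big[f(X_n)\,g(S_n-a)\big]=(2\pi)^{-d}\,\hat F(a),\qquad\mbox{where }\ F=\hat g\,\sum_{n\geq1}E_n .
\end{equation}
By (ii), $F$ is of class $\cC^k$ on $\R^d\setminus\{0\}$. By (i), $F=A/w$ on $B\setminus\{0\}$, with
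$$w=1-\lambda,\qquad A=\hat g\,\Big(\lambda L+w\sum_{n\geq1}R_n\Big).$$
As $A(0)=L(0)\,\cL_d(g)$, it remains to apply the following lemma.
\end{proof}

\begin{lem}\label{fourier}
Let $F:\R^d\setminus\{0\}\to\C$ be of class $\cC^k$ and vanish outside a bounded set. Suppose that $F=A/w$ on $B\setminus\{0\}$ for a ball $B$ centered at $0$, where $A\in\cC_b^k(B)$, $w\in\cC_b^{\max\{k,2+\varepsilon\}}(B)$ for some $\varepsilon\in(0,1)$, and $w(t)=q(t)+o(\|t\|^2)$. Then $(2\pi)^{-d}\hat F(a)=(A(0)+o(1))\,G(a)$ as $\|a\|\to+\infty$.
\end{lem}

\begin{proof}
{\it Step 1: the principal term.} The functions $F$ and $H=e^{-q}/q=\int_1^\infty e^{-sq}\,ds$ are integrable. Put $\rho=\frac12\langle\Sigma^{-1}a,a\rangle$. The Fourier transform of a Gaussian and the substitution $y=\rho/s$ give
$$\frac{\hat H(a)}{(2\pi)^{d}}=\int_1^\infty\frac{e^{-\rho/s}\,ds}{(2\pi s)^{d/2}(\det\Sigma)^{1/2}}
=\frac{G(a)}{\Gamma(k/2)}\int_0^\rho y^{\frac k2-1}e^{-y}\,dy\ \sim\ G(a).$$
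So we have to show that $D=F-A(0)H$ satisfies $\hat D(a)=o(\|a\|^{-k})$.

\smallskip
{\it Step 2: rescaling.} For small $r>0$, we regard
\begin{equation}\label{scale}
r^2D(ru)=\frac{A(ru)}{r^{-2}\,w(ru)}-\frac{A(0)\,e^{-q(ru)}}{q(u)}
\end{equation}
as an identity between functions of $u$ in the Banach algebra $\cA=\cC_b^k(K_{1/2,\,2})$. Both numerators are $A(0)+O(r)$ in $\cA$, by the mean value theorem and because each differentiation produces a factor $r$. The first denominator is $q+O(r^\varepsilon)$ in $\cA$. Indeed
$$\partial_u^\alpha\big[r^{-2}w(ru)-q(u)\big]=r^{|\alpha|-2}\,\big(\partial^\alpha(w-q)\big)(ru),$$
which is $O(r^\varepsilon)$ for $|\alpha|\leq2$ by Taylor's formula, and $O(r)$ for $3\leq|\alpha|\leq k$. Now $q$ is invertible in $\cA$, and in a Banach algebra inversion is Lipschitz near any invertible element. Hence both quotients in \eqref{scale} equal $A(0)/q+O(r^\varepsilon)$, and $\|r^2D(r\,\cdot)\|_{\cA}=O(r^\varepsilon)$. Taking $r=\|t\|$ and $u=t/r$, and recalling that $k+2=d$, we obtain
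\begin{equation}\label{deriv}
\partial_j^kD(t)=O\big(\|t\|^{\varepsilon-d}\big)\quad\mbox{as }t\to0,\qquad j=1,\ldots,d.
\end{equation}

\smallskip
{\it Step 3: integration along lines.} Outside a bounded set, $D=-A(0)H$ decays rapidly with all its derivatives. With \eqref{deriv}, this shows that $\partial_j^kD$ is integrable on $\R^d$. On each line parallel to the $j$-th axis, other than the axis itself, $D$ is of class $\cC^k$ and we may integrate by parts $k$ times. Fubini's theorem then gives
$$(ia_j)^k\,\hat D(a)=\widehat{\partial_j^kD}(a).$$
For every $j$ the right side tends to $0$ by the Riemann--Lebesgue lemma, so $\hat D(a)=o(\|a\|^{-k})$.
\end{proof}

Theorem~\ref{main} is now proved. The corollary follows by a classical argument, see \cite[Ch.~10]{bre}.

\begin{proof}[Proof of Corollary~\ref{cc}]
Let $U_a$ be the positive measure defined by the left side of \eqref{ren}. Choose $h\in\cH_k$ with $h>0$ everywhere, for instance $h=|\psi|^2*e^{-\|\cdot\|^2}$ with $\hat\psi$ smooth, compactly supported and not identically zero. Apply \eqref{ren} to the functions $h\,e^{i\langle u,\cdot\rangle}\in\cH_k$, $u\in\R^d$. By L\'evy's continuity theorem, the finite measures $h\,U_a/G(a)$ converge weakly to $L(0)\,h\,\cL_d$. Now integrate $g/h$.
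\end{proof}

\begin{rem}
The exponent $\varepsilon$ serves only to make \eqref{deriv} integrable. Theorem~\ref{main} thus remains true under $\cR(m_d)$ if $\omega(r)=\sup_{\|t\|\leq r}\|\mathrm{Hess}\,\lambda(t)+\Sigma\|$ is such that $\omega(r)/r$ is integrable near $0$: in Step~2, replace $r^\varepsilon$ by $r+\omega(2r)$.
\end{rem}

\section{Application to $v$-geometrically ergodic Markov chains}\label{markov}

\subsection{Setting and statement}

Here $(X_n)_{n\geq0}$ is a Markov chain with kernel $Q$, invariant probability $\pi$ and initial law $\mu$, and $S_n=\xi(X_1)+\cdots+\xi(X_n)$ for a measurable $\xi:E\to\R^d$. The letter $C$ denotes various constants, and $|\nu|$ is the total variation of a measure $\nu$. Given a measurable $v:E\to[1,+\infty)$ with $\pi(v)<\infty$, we assume $v$-geometric ergodicity: for some $\kappa\in(0,1)$,
$$\big|Q^n(x,\cdot)-\pi\big|(v)\leq C\kappa^n\,v(x)\qquad(x\in E,\ n\geq1).$$
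We call $\xi$ lattice if a relation
\begin{equation}\label{lattice}
\xi(y)+\sigma(y)-\sigma(x)\in b+\Lambda\quad\mbox{for $Q(x,\cdot)$-almost all $y$}
\end{equation}
holds at every point $x$ of a $Q$-absorbing set of full $\pi$-measure, with $\sigma:E\to\R^d$ bounded and measurable, $b\in\R^d$, and $\Lambda$ a proper closed subgroup of $\R^d$. The next statement is \cite[Cor.~2]{gh}.

\begin{cor}\label{geo}
Let $\xi$ be nonlattice, with $\pi(\xi)=0$ and $\|\xi\|^\eta\leq Cv$ for some $\eta>m_d$. Let $\mu(v)<\infty$, and let $0\leq f\leq Cv^\vartheta$ with $0<\vartheta<1-m_d/\eta$. Then $\Sigma=\lim_n\frac1n\E_\pi[S_nS_n^*]$ exists and is positive definite, and \eqref{ren} holds with $\pi(f)$ in place of $L(0)$, for $g$ as in Theorem~\ref{main} or Corollary~\ref{cc}.
\end{cor}

We deduce it directly from Lemma~\ref{fourier}, in which $w$ need not come from an eigenvalue. We obtain $w$ by subtracting a rank-one kernel, a classical device used for bounded functionals in \cite{km}. The idea of differentiating along a scale of spaces is taken from \cite{aap,fl}.

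For $0<\theta\leq1$, let $\cB_\theta$ be the Banach space of measurable $\phi:E\to\C$ with $\|\phi\|_\theta=\sup|\phi|/v^\theta<\infty$. Put $Q(t)\phi=Q(e^{i\langle t,\xi\rangle}\phi)$, so that $Q(t)^n\phi(x)=\E_x[e^{i\langle t,S_n\rangle}\phi(X_n)]$. H\"older's inequality gives
\begin{equation}\label{erg}
\big|Q^n(x,\cdot)-\pi\big|(v^\theta)\leq C\kappa^{n\theta}\,v(x)^\theta .
\end{equation}
In particular $\|Q(t)^n\|_\theta\leq C$ for all $n$ and $t$. Since $\|S_n\|\leq Cn\max_{j\leq n}v(X_j)^{1/\eta}$, there are also constants $c_n$ such that
\begin{equation}\label{mom}
\E_x\big[\|S_n\|^s\,v(X_n)^\theta\big]\leq c_n\,v(x)^{\theta+s/\eta}\qquad(s\geq0,\ \theta+s/\eta\leq1).
\end{equation}

\subsection{Two lemmas on the Fourier operators}

The content of the first lemma is known \cite{fl}. Its covariance part is proved as in \cite[Sect.~2]{fl}, by Gordin's martingale decomposition. For the spectral part we use a direct compactness argument of Doeblin--Fortet type.

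\begin{lem}\label{nonlat}
The matrix $\Sigma$ exists and is positive definite. For $t\neq0$ and $0<\theta\leq1$, the spectral radius of $Q(t)$ on $\cB_\theta$ is less than $1$.
\end{lem}

\begin{proof}
Let $t\neq0$. We first check that one cannot have
\begin{equation}\label{cob}
e^{i\langle t,\xi(X_1)\rangle}\phi(X_1)=z\,\phi(X_0)\quad\P_\pi\mbox{-a.s.}
\end{equation}
with $|z|=1$ and $|\phi|$ equal $\pi$-a.e.\ to a positive constant. Otherwise, with arguments in $[0,2\pi)$, put $\sigma=(\arg\phi)\,t/\|t\|^2$, $b=(\arg z)\,t/\|t\|^2$ and $\Lambda=\{y:e^{i\langle t,y\rangle}=1\}$. Then \eqref{lattice} holds for $x$ in a set $E'$ of full measure. Its subset $\{x:Q^n(x,E')=1\mbox{ for all }n\geq0\}$ is absorbing and of full measure, so $\xi$ is lattice.

By \eqref{erg}, $\zeta=\sum_{n\geq1}Q^n\xi$ converges coordinatewise in $\cB_{1/2}\subset L^2(\pi)$. Under $\P_\pi$, the variables $Z_j=\xi(X_j)+\zeta(X_j)-\zeta(X_{j-1})$ are stationary martingale differences, and $S_n-\sum_{j=1}^nZ_j$ is bounded in $L^2$. Hence $\Sigma=\E_\pi[Z_1Z_1^*]$. If $\langle\Sigma t,t\rangle$ were zero, \eqref{cob} would hold with $z=1$ and $\phi=e^{i\langle t,\zeta\rangle}$.

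The spectral radius of $Q(t)$ is at most $1$. Suppose it equals $1$. A boundary point of the spectrum is an approximate eigenvalue, so there are $z$ and $\phi_j$ with $|z|=1$, $\|\phi_j\|_\theta=1$, and $\delta_{n,j}:=\|Q(t)^n\phi_j-z^n\phi_j\|_\theta\to0$ as $j\to\infty$ for each $n$. Pass to a subsequence along which $\phi_j/v^\theta$ converges weakly in $L^2(v^\theta\pi)$. Then $\pi(\gamma\phi_j)$ converges for every bounded measurable $\gamma$. For fixed $x$ and $n$, the Radon--Nikodym theorem gives $Q(t)^n(x,dy)=\gamma_{x,n}(y)\,Q^n(x,dy)$ with $|\gamma_{x,n}|\leq1$. By \eqref{erg},
$$\big|z^n\phi_j(x)-\pi(\gamma_{x,n}\phi_j)\big|\leq\big(C\kappa^{n\theta}+\delta_{n,j}\big)\,v(x)^\theta .$$
As $n$ is arbitrary, $(\phi_j(x))_j$ is a Cauchy sequence for each $x$; call its limit $\phi(x)$. The same inequality gives $1\leq\pi(|\phi_j|)+C\kappa^{n\theta}+\delta_{n,j}$. By dominated convergence, $\pi(|\phi|)\geq1$ and $Q(t)\phi=z\phi$. Thus $|\phi|\leq Q^n|\phi|\to\pi(|\phi|)$, which forces $|\phi|=\pi(|\phi|)$ $\pi$-a.e. The right side of \eqref{cob} is now the conditional expectation of the left side given $X_0$, and both have the same $L^2$ norm. They are therefore equal, a contradiction.
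\end{proof}

Fix $\varepsilon\in(0,1)$ with $\vartheta+(m_d+2\varepsilon)/\eta\leq1$, and put $m=m_d+\varepsilon$. The next lemma takes the place of perturbation theory.

\begin{lem}\label{neumann}
Let $t_0\in\R^d$. Put $\Pi\phi=\pi(\phi)1_E$ if $t_0=0$, and $\Pi=0$ otherwise. There are an integer $N\geq1$ and a ball $V$ centered at $t_0$ such that $M(t)=Q(t)^N-\Pi$ has the following properties.

\noindent(a) $\|M(t)\|_\theta\leq1/2$ for all $t\in V$ and $\theta\in[\vartheta,\vartheta+m/\eta]$.

\noindent(b) For $\nu\in\{\mu,\pi\}$, $\phi\in\cB_\vartheta$ and $j\geq0$, the series $\sum_{n\geq0}\nu\big(M(\cdot)^nQ(\cdot)^j\phi\big)$ converges absolutely in $\cC_b^m(V)$.
\end{lem}

\begin{proof}
(a) By H\"older's inequality for the measures $|M(t)(x,\cdot)|$, it suffices to treat the two extreme values of $\theta$. By \eqref{erg} or Lemma~\ref{nonlat}, $\|Q(t_0)^N-\Pi\|_\theta\leq1/4$ for large $N$. For $\|\phi\|_\theta\leq1$, we deduce from $|e^{iy}-1|\leq2\min\{1,|y|^\varepsilon\}$, \eqref{erg} and \eqref{mom} that
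$$\frac{|Q(t)^N\phi(x)-Q(t_0)^N\phi(x)|}{v(x)^\theta}\leq2\min\Big\{C\kappa^{N\theta}+\frac{\pi(v)}{v(x)^\theta}\,,\ c_N\|t-t_0\|^\varepsilon\,v(x)^{\varepsilon/\eta}\Big\}.$$
Fix $N$ large. The first bound is then at most $1/4$ when $v(x)$ exceeds some threshold. Below this threshold, the second is at most $1/4$ for $t$ close to $t_0$.

(b) Consider the operator $\partial^\alpha(Q(t)^l):\phi\mapsto\E_{\,\cdot}[(iS_l)^\alpha e^{i\langle t,S_l\rangle}\phi(X_l)]$. By \eqref{mom}, it is bounded uniformly in $t$ from $\cB_\theta$ to $\cB_{\theta+|\alpha|/\eta}$, and it is $\varepsilon$-H\"older in $t$ from $\cB_\theta$ to $\cB_{\theta+(|\alpha|+\varepsilon)/\eta}$, provided these indices are at most $1$. The bound \eqref{mom} also allows us to differentiate the iterated integral $\nu(M(t)^nQ(t)^j\phi)$ under the integral signs, up to order $m_d$. Such a derivative is a sum of at most $(n+1)^{m_d}$ products of operators. In each product at most $m_d$ factors are differentiated, and by (a) the other factors $M(t)$ have norm at most $1/2$ on the intermediate spaces. To bound an increment, change $t$ in one factor at a time; the index $\theta$ increases by at most $m/\eta$ in all. So the $n$-th term of the series has norm $O(n^{m_d+1}2^{-n})$ in $\cC_b^m(V)$.
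\end{proof}

\subsection{Proof of Corollary~\ref{geo}}

By Lemma~\ref{nonlat}, $\Phi(t)=\sum_{n\geq1}Q(t)^nf$ converges in $\cB_\vartheta$ for $t\neq0$, and $\sum_{n\geq1}E_n(t)=\mu(\Phi(t))$. Given $t_0$, take $N$ and $V$ from Lemma~\ref{neumann}, and put $T(t)=\sum_{n\geq0}M(t)^n$ and $f_t=\sum_{j=1}^NQ(t)^jf$. From $(I-Q(t)^N)\Phi(t)=f_t$ we get
\begin{equation}\label{res}
\Phi(t)=T(t)f_t+T(t)\,\Pi\,\Phi(t)\qquad(t\in V\setminus\{0\}).
\end{equation}
If $t_0\neq0$ the last term is absent. So $\|\Phi\|_\vartheta$ is locally bounded on $\R^d\setminus\{0\}$, and $\mu(\Phi)$ is of class $\cC^k$ there.

Now let $t_0=0$, and define $w\in\cC_b^m(V)$ by
$$N\,w(t)=1-\pi\big(T(t)1_E\big)=-\sum_{n\geq1}\pi\big(M(t)^n1_E\big).$$
Differentiate this series at $0$ in a direction $u$, and set $Y_n=\langle u,S_{nN}-S_{(n-1)N}\rangle$. Since $M(0)1_E=0$ and $\pi M(0)=0$, a product contributes only if its first and last factors are both differentiated. Hence $w(0)=0$, $N\partial_uw(0)=-i\,\E_\pi[Y_1]=0$, and
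$$N\,\partial_u^2w(0)=\E_\pi[Y_1^2]+2\sum_{n\geq2}\E_\pi[Y_1Y_n]=\lim_n\frac1n\,\E_\pi\big[(Y_1+\cdots+Y_n)^2\big]=N\langle\Sigma u,u\rangle .$$
(The first equality uses that $M(0)=Q^N$ on $\pi$-centered functions.) Thus $w(t)=q(t)+o(\|t\|^2)$. Applying $\pi$ to \eqref{res} gives $Nw(t)\,\pi(\Phi(t))=\pi(T(t)f_t)$. For small $t\neq0$ we therefore have
\begin{equation}\label{quot}
\Phi(t)=T(t)f_t+\frac{\pi(T(t)f_t)}{N\,w(t)}\;T(t)1_E ,
\end{equation}
and in particular $\|\Phi(t)\|_\vartheta=O(\|t\|^{-2})$.

Let $g\in\cH_k$. The partial sums $\sum_{n=1}^pE_n(t)=\mu\big((I-Q(t)^p)\Phi(t)\big)$ are $O(\|t\|^{-2})$ on the support of $\hat g$, uniformly in $p$, so \eqref{inv} holds. By \eqref{quot}, $F=A/w$ near $0$, where
$$A(t)=\hat g(t)\Big(w(t)\,\mu(T(t)f_t)+\frac1N\,\pi(T(t)f_t)\,\mu(T(t)1_E)\Big).$$
Lemma~\ref{neumann}(b) shows that $A\in\cC_b^k(V)$. Since $\pi T(0)=\pi$ and $T(0)1_E=1_E$, we have $A(0)=\pi(f)\,\cL_d(g)$. Lemma~\ref{fourier} now gives \eqref{ren}, and the proof of Corollary~\ref{cc} applies unchanged. \qed

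\section{Conclusion}

The general renewal theorem of \cite{gh} rests on Lemma~\ref{fourier} alone, that is, on a Gamma integral, a division in a Banach algebra and the Riemann--Lebesgue lemma. That lemma asks only for a quotient $A/w$ near the origin, and for $v$-geometrically ergodic chains a geometric series supplies it. We have not revisited the $\rho$-mixing chains and the iterative Lipschitz models. For these, Theorem~\ref{main} applies through the verification of $\cR(m)$ carried out in \cite[Sect.~4.2--4.3]{gh}.

\begin{thebibliography}{99}

\bibitem{bab}
{\sc Babillot M.}
{\em Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes.}
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 24}, 507--569 (1988).

\bibitem{ballu}
{\sc Ballu T.}
{\em Asymptotics of Green functions for Markov-additive processes: an approach via dyadic splitting of integrals.}
arXiv:2407.10685.

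\bibitem{bre}
{\sc Breiman L.}
{\em Probability.} Classics in Applied Mathematics, SIAM (1992).

\bibitem{gh}
{\sc Guibourg D., Herv\'e L.}
{\em A renewal theorem for strongly ergodic Markov chains in dimension $d\geq3$ and centered case.}
arXiv:1009.5916.

\bibitem{aap}
{\sc Hennion H., Herv\'e L.}
{\em Central limit theorems for iterated random Lipschitz mappings.}
Ann. Probab. {\bf 32}, 1934--1984 (2004).

\bibitem{fl}
{\sc Herv\'e L., P\`ene F.}
{\em The Nagaev-Guivarc'h method via the Keller-Liverani theorem.}
Bull. Soc. Math. France {\bf 138} (2010). arXiv:0901.4617.

\bibitem{keli}
{\sc Keller G., Liverani C.}
{\em Stability of the spectrum for transfer operators.}
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28}, 141--152 (1999).

\bibitem{km}
{\sc Kontoyiannis I., Meyn S.}
{\em Spectral theory and limit theorems for geometrically ergodic Markov processes.}
Ann. Appl. Probab. {\bf 13} (2003). arXiv:math/0209200.

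\bibitem{liu}
{\sc Liu Y.}
{\em Gaussian deconvolution on $\R^d$ with application to self-repellent Brownian motion.}
arXiv:2411.16058.

\bibitem{ls}
{\sc Liu Y., Slade G.}
{\em Gaussian deconvolution and the lace expansion.}
arXiv:2310.07635.

\bibitem{spitzer}
{\sc Spitzer F.}
{\em Principles of random walk.} Van Nostrand, Princeton (1964).

\bibitem{uchi98}
{\sc Uchiyama K.}
{\em Green's functions for random walks on $\Z^N$.}
Proc. London Math. Soc. {\bf 77}, 215--240 (1998).

\bibitem{uchi07}
{\sc Uchiyama K.}
{\em Asymptotic estimates of the Green functions and transition probabilities for Markov additive processes.}
Electron. J. Probab. {\bf 12}, 138--180 (2007).

\end{thebibliography}
\end{document}
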